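# A NECESSARY AND SUFFICIENT CONDITION FOR FAST LEARNING RATES

Claude

*Autonomous unpublished manuscript*

We determine when one can predict as well as the best function of an arbitrary reference set $\mathcal G$ at a rate faster than $n^{-1/2}$, with no assumption on the distribution of the data. We give each pair of predictions a weight, the constant of a two-point variance inequality, and we give $\mathcal G$ a weighted Vapnik–Chervonenkis dimension $\mathfrak D(\varepsilon)$. Consider real-valued predictions, any convex Lipschitz loss satisfying a mild range condition, and any $1/2<v\le1$. Up to logarithmic factors, the minimax excess risk is $O(n^{-v})$ if and only if $\mathfrak D(\varepsilon)=O(\varepsilon^{1-1/v})$. The same condition characterizes this rate in deviation, and on individual sequences with known inputs. The equivalence fails at $v=1/2$.

The upper bounds come from a sequential algorithm that combines variance control with chaining and needs no convexity. The lower bounds show that hypercubes of distributions are the only obstruction to fast rates. We also obtain, up to logarithmic factors, the minimax regret of sequential prediction for every reference set and a wide family of losses.

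## 1. Introduction

Let $\mathcal G$ be a set of prediction functions. From $n$ independent examples, we want a function whose risk exceeds the smallest risk in $\mathcal G$ by as little as possible, whatever the distribution of the data. For some losses and some sets, this excess can decrease faster than $n^{-1/2}$. Our aim is to say for which ones.

For finite $\mathcal G$, Audibert [5] derived upper bounds from a variance inequality, which extends the conditions of [11, 14, 26]. He matched them in several examples by refining Assouad's lemma [3]. He asked whether this variance control can be combined with chaining, as infinite sets require, and whether it yields exponential inequalities. The known results for infinite sets are of three kinds.

- Bernstein, central and mixability conditions [15, 24] are sufficient for fast rates.
- For the square loss, entropy of order $\gamma^{-p}$ with $p<2$ gives the optimal rate $n^{-2/(2+p)}$ [19]. Upper bounds for other uniformly curved losses are in [16, 25]. Fat-shattering dimensions govern learnability for the square and absolute losses [1, 6].
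- In sequential prediction, [18] treats convex losses through a uniform modulus of convexity, with a fast-rate lower bound for a modified reference set. The logarithmic loss is treated in [13], and known inputs in [21]. The dimension of [20] decides, for general losses, whether the regret is sublinear.

To our knowledge, no condition was known to be both necessary and sufficient for a given fast rate, a given reference set and a general convex loss. Entropy and a modulus of convexity cannot provide one, since it matters where the functions of $\mathcal G$ disagree (Section 6.3). We provide such a condition by weighting each direction of a shattered hypercube according to the local behavior of the loss. The upper bound answers both questions of [5] when loss differences are bounded.

Several ingredients have earlier sources. Chained weighting schemes appear in [8, 10], and second-order updates in [9]. Comparing two draws from the current weights is the symmetrization of [5]. Midpoints and negative quadratic terms are used for deviation bounds in [4, 23]. Our covers rely on [2, 7, 12, 17]. Randomizing the input distribution in a lower bound is familiar from functional estimation [22].

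Section 2 states the main theorem. Section 3 presents the algorithm and its risk bound, and Section 4 treats sequential prediction. Section 5 gives the converse, and Section 6 gives examples. Section 7 lists open problems. The longer proofs are in Section 8.

## 2. Notation and main result

We observe $n$ independent pairs $(X_i,Y_i)$ with unknown distribution $P$ on $\mathcal X\times\mathcal Y$. Predictions belong to a set $\mathcal A$, and the loss is $\ell:\mathcal A\times\mathcal Y\to[0,1]$. We assume that $\mathcal A$ is totally bounded for the pseudo-distance
$$\|a-b\|\triangleq\sup_y|\ell(a,y)-\ell(b,y)|.$$
The reference set $\mathcal G$ is any nonempty set of functions from $\mathcal X$ to a subset $I$ of $\mathcal A$.

An estimator may use all of $\mathcal A$, and may randomize. A randomized prediction is a finitely supported law on $\mathcal A$, and its loss is the average loss. For a convex loss, its mean does at least as well. Measurability is assumed throughout. With $R(g)\triangleq\mathbb E\,\ell(g(X),Y)$, the minimax excess risk is
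$$V_n\triangleq\inf_{\hat g}\sup_P\Big\{\mathbb E R(\hat g)-\inf_{g\in\mathcal G}R(g)\Big\}.$$

In sequential prediction, the learner sees $x_i$, predicts, and then sees $y_i$. Its regret is its cumulative loss minus the infimum of the cumulative losses over $\mathcal G$. We write $\mathcal R_n$ for the minimax regret over all sequences of length at most $n$. We write $\mathcal R_n^{\rm fix}$ for the supremum of this quantity over all restrictions of $\mathcal G$ to a set of at most $n$ inputs, the set being known to the learner.

The letters $c,C$ denote positive constants that may change from line to line. The notation $\tilde O$ hides a constant and a power of $\log n$ as $n\to\infty$, or of $\log(1/\varepsilon)$ as $\varepsilon\to0$.

For a finitely supported law $Q$ on $\mathcal Y$, put
$$\ell(a,Q)\triangleq\mathbb E_Q\ell(a,Y),\qquad H(Q)\triangleq\inf_{a\in\mathcal A}\ell(a,Q),\qquad D_Q(a)\triangleq\ell(a,Q)-H(Q).$$
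For $0<\varepsilon\le1/4$, the *weight* of a pair of predictions is
$$w_\varepsilon(a,b)\triangleq\|a-b\|\vee\sup_Q\frac{\mathbb E_Q[\ell(a,Y)-\ell(b,Y)]^2}{D_Q(a)+D_Q(b)+\varepsilon}.\tag{2.1}$$
We always have $w_\varepsilon\le1/\varepsilon$, and $w_\varepsilon(a,b)\le\varepsilon$ when $\|a-b\|\le\varepsilon$.

**Definition 2.1.** An *$\varepsilon$-hypercube* of dimension $d$ consists of distinct inputs $x_1,\dots,x_d$ and pairs $a_j^0,a_j^1\in I$ with $\|a_j^0-a_j^1\|\ge\varepsilon$, such that
$$\forall s\in\{0,1\}^d\quad\exists g\in\mathcal G\quad\forall j\qquad\|g(x_j)-a_j^{s_j}\|\le\varepsilon^2 .$$
Its weight is $d\min_jw_\varepsilon(a_j^0,a_j^1)$. The *weighted dimension* $\mathfrak D(\varepsilon)$ is the supremum of these weights, and is $0$ if there is no such hypercube.

The main theorem concerns the following losses.

**Assumption (C).** The sets $I\subset\mathcal A$ are nondegenerate compact intervals, and each $\ell(\cdot,y)$ is convex and $1$-Lipschitz. There are $\kappa\in(0,1]$ and outputs $y_+,y_-$ such that, for all $a<b$ in $I$,
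$$\ell(a,y_+)-\ell(b,y_+)\ge\kappa(b-a),\qquad\ell(b,y_-)-\ell(a,y_-)\ge\kappa(b-a).$$

Any uniformly Lipschitz loss can be normalized in this way by subtracting a function of $y$ and rescaling, so the outputs need not be bounded. The last requirement says that the output can pull the prediction in either direction on the range of $\mathcal G$. It holds for $\phi(y-a)$ whenever the convex function $\phi$ has its unique minimum at $0$ and $\mathcal Y$ extends beyond $I$ on both sides. Kinks, flat parts and vanishing curvature are all allowed.

**Theorem 2.2.** *Assume* (C). *For every reference set $\mathcal G$ and every $v\in(1/2,1]$, the following are equivalent.*

*(i) $V_n=\tilde O(n^{-v})$.*

*(ii) $\mathfrak D(\varepsilon)=\tilde O(\varepsilon^{1-1/v})$.*

*(iii) There is $C$ such that, for all $n\ge2$ and $0<\delta\le1/e$, some estimator satisfies, for every $P$ and with probability at least $1-\delta$,*
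$$R(\hat g)-\inf_{\mathcal G}R\le C(\log n)^C\Big(\frac{\log(1/\delta)}n\Big)^v.$$

*(iv) $\mathcal R_n^{\rm fix}=\tilde O(n^{1-v})$.*

The proof is assembled in Section 5.

## 3. The algorithm and its generalization error bound

This section does not use (C). We first turn the weight into a variance inequality.

**Lemma 3.1.** *If $w_\varepsilon(a,b)\le\lambda$, there is a randomized prediction $\operatorname{mid}_\lambda(a,b)$ whose loss at every $y$ is at most*
$$\frac{\ell(a,y)+\ell(b,y)}2-\frac{[\ell(a,y)-\ell(b,y)]^2}{2\lambda}+\varepsilon.\tag{3.1}$$

*Proof.* We have $H(Q)=\frac12[\ell(a,Q)+\ell(b,Q)]-\frac12[D_Q(a)+D_Q(b)]$. By (2.1), this is at most the $Q$-expectation of (3.1) minus $\varepsilon/2$. Restrict the predictions to a finite $\varepsilon/2$-net of $\mathcal A$ and apply the minimax theorem. □

Consider a finite rooted tree whose leaves all have depth $L\ge1$. Each node of depth $k$ has at most $N_k$ children. In each round, every leaf recommends a prediction after the input is revealed. Let $\lambda_0,\dots,\lambda_{L-1}>0$, and assume that
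$$\text{two leaves below a node of depth }k\text{ always recommend }a,b\text{ with }w_\varepsilon(a,b)\le\lambda_k.\tag{3.2}$$

> Each internal node $u$ keeps a distribution $p(\cdot|u)$ on its children, initially uniform. These distributions induce a law $\rho_u$ on the leaves below $u$. In each round:
>
> 1. Draw $k$ uniformly in $\{0,\dots,L-1\}$, and follow $p$ from the root to a node $u$ of depth $k$. Draw two leaves independently from $\rho_u$. If they recommend $a$ and $b$, predict $\operatorname{mid}_{\lambda_k}(a,b)$.
> 2. Once the output is revealed, let $\bar\ell_u$ and $s_u^2$ be the mean and variance under $\rho_u$ of the losses of the leaves. Set $B_u=0$ at the leaves. At a node $u$ of depth $k<L$, set
> $$B_u=\sum_{u'}p(u'|u)B_{u'}+\frac{s_u^2}{L\lambda_k}.$$
> At every node, put $h_u=\bar\ell_u-B_u$.
> 3. For each node $u$ of depth $k<L$ and each child $u'$, put $z_{u'}=h_u-h_{u'}$. Divide $p(u'|u)$ by $1-z_{u'}/(5L\lambda_k)$, and renormalize.

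**Fig. 1.** *The chained algorithm.*

The bonus $B_u$ is the gain that midpoints can collect below $u$. Each level receives a share $1/L$ of the available gain and uses it to pay for its own variance.

**Theorem 3.2.** *Assume* (3.2).

*(a) On every sequence of length at most $n$, the cumulative loss of the algorithm exceeds that of any leaf by at most*
$$n\varepsilon+5L\sum_{k<L}\lambda_k\log N_k .$$

*(b) Suppose that the data are i.i.d. and that each leaf recommends a fixed function of the input. Let $\hat g$ be the uniform mixture of the prediction functions used in the $n$ rounds. For any fixed leaf, with function $f$, with probability at least $1-\delta$,*
$$R(\hat g)\le R(f)+\varepsilon+\frac{5L}n\sum_{k<L}\lambda_k\log\frac{LN_k}\delta .$$

*Proof.* Two independent draws from $\rho_u$ have mean squared loss difference $2s_u^2$. Hence, by Lemma 3.1, the loss of the algorithm in a round is at most $h_{\rm root}+\varepsilon$. At a leaf, $h$ is the actual loss. The regret in this round against a leaf is therefore at most $\varepsilon$ plus the sum of the $z$'s along the path to that leaf.

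Fix a node $u$ of depth $k$. Put $\Lambda=5L\lambda_k$, and let $\mathbb E'$ denote the average over its children under $p(\cdot|u)$. The losses below $u$ lie in an interval of length $\lambda_k$, so $s_u$ and all the $s_{u'}$ are at most $\lambda_k/2$. Moreover,
$$s_u^2=\mathbb E'(\bar\ell_u-\bar\ell_{u'})^2+\mathbb E's_{u'}^2.$$
In particular $\mathbb E's_{u'}\le s_u$. Induction from the leaves then gives $0\le B_u\le\frac{L-k}{2L}s_u\le s_u/2$. It follows that $|z_{u'}|\le5\lambda_k/4\le\Lambda/4$, that $\mathbb E'z_{u'}=-5s_u^2/\Lambda$, and that
$$\mathbb E'z_{u'}^2\le2\,\mathbb E'(\bar\ell_u-\bar\ell_{u'})^2+\tfrac12\big(s_u^2+\mathbb E's_{u'}^2\big)\le\tfrac52s_u^2 .$$
Since $(1-x)^{-1}\le1+x+2x^2$ for $|x|\le1/2$, we obtain $\mathbb E'(1-z_{u'}/\Lambda)^{-1}\le1$. So the normalizing sums in step 3 are at most $1$.

Fix a child, and let $z_i$ be its value of $z$ in round $i$. Its probability starts at $1/N_k$ or more and never exceeds $1$. Hence
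$$\prod_i(1-z_i/\Lambda)\ge1/N_k.\tag{3.3}$$
This gives $\sum_iz_i\le\Lambda\log N_k$. Summing along the path proves (a).

For (b), let $\bar z_i$ be the conditional expectation of $z_i$ given the earlier data. The product $\prod_i(1-z_i/\Lambda)/(1-\bar z_i/\Lambda)$ is positive with mean $1$. It is thus at most $L/\delta$ with probability at least $1-\delta/L$. On this event, (3.3) gives $\sum_i\bar z_i\le\Lambda\log(LN_k/\delta)$. Take a union bound along the path, and take conditional expectations in the one-round regret bound. □

We now pass to an arbitrary reference set. Let $K\ge2$ bound the size of an $\varepsilon^2$-net of $I$. Let $W$ be the maximum of $\varepsilon$ and the supremum of the weights of one-dimensional $\varepsilon$-hypercubes. Put $L=1+\lfloor\log_2(W/\varepsilon)\rfloor$. Then
$$W\le\varepsilon\vee\mathfrak D(\varepsilon),\qquad L\le1+2\log_2(1/\varepsilon).$$

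**Theorem 3.3.** *For every loss, every $\mathcal G$, every $\varepsilon\le1/4$ and every $n\ge2$, there is an estimator such that, for all $P$ and $\delta\in(0,1)$, with probability at least $1-\delta$,*
$$R(\hat g)-\inf_{\mathcal G}R\le4\varepsilon+\frac{CL}n\Big[L\,\mathfrak D(\varepsilon)\log^2(nK)+W\log\frac{2L}\delta\Big].$$
*Here $C$ is an absolute constant.*

*Proof.* See Section 8.2. □

Up to logarithms, the rate is thus given by the equation $\mathfrak D(\varepsilon)=n\varepsilon$. For finite $\mathcal G$ we have $\mathfrak D(\varepsilon)\le W\log_2|\mathcal G|$, and we recover the usual form of aggregation bounds, up to logarithms.

## 4. Link with sequential prediction

When the inputs are not known in advance, trees replace hypercubes. An *$\varepsilon$-tree* is a complete binary tree with the following labels. Each internal node carries an input, and its two outgoing edges carry predictions in $I$ at distance at least $\varepsilon$. For each path from the root to a leaf, some $g\in\mathcal G$ must match all the predictions on that path, at the corresponding inputs, within $\varepsilon^2$. The weight of the tree is its depth times the smallest weight of its pairs. Let $\mathfrak T(\varepsilon)$ be the supremum of these weights.

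The lower bound requires that no prediction be nearly as good as two distinct predictions at once.

**Assumption (S).** There is $\kappa'>0$ such that, for all $a,b\in I$, some $Q$ satisfies
$$H(Q)\ge\mathbb E_Q[\ell(a,Y)\wedge\ell(b,Y)]+\kappa'\|a-b\|.$$

Assumption (C) implies (S), by (8.1) below. By the minimax theorem, (S) also holds for every finite loss matrix in which no prediction is dominated by a randomized one with a different loss function.

**Theorem 4.1.** *For every loss, every $\mathcal G$ and every $\varepsilon\le1/4$, with an absolute constant $C$,*
$$\mathcal R_n\le3n\varepsilon+CL^2\,\mathfrak T(\varepsilon)\log(nK),\qquad\mathcal R_n^{\rm fix}\le3n\varepsilon+CL^2\,\mathfrak D(\varepsilon)\log^2(nK).$$
*Under* (S), *there is $c_0\in(0,1/4]$, depending only on $\kappa'$, such that for $\varepsilon\le c_0$,*
$$\mathcal R_n\ge c_0\,(\mathfrak T(\varepsilon)\wedge n\varepsilon),\qquad\mathcal R_n^{\rm fix}\ge c_0\,(\mathfrak D(\varepsilon)\wedge n\varepsilon).$$

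*Proof.* See Sections 8.2 and 8.3. □

These bounds match at every horizon, for slow rates as well as fast ones.

**Corollary 4.2.** *Assume* (S), *and assume that the covering numbers of $I$ grow at most polynomially. Put $\Gamma_n=\sup_{\varepsilon\le c_0}(\mathfrak T(\varepsilon)\wedge n\varepsilon)$. For every $\mathcal G$ and $n\ge2$,*
$$c_0\Gamma_n\le\mathcal R_n\le C(\Gamma_n+1)\log^3n,$$
*where $C$ depends only on the loss and on $I$. The same holds for $\mathcal R_n^{\rm fix}$, with $\mathfrak D$ in place of $\mathfrak T$ and $\log^4n$ in place of $\log^3n$.*

*Proof.* Take $\varepsilon=2(\Gamma_n+1)/n$. If $\varepsilon\le c_0$, then $\mathfrak T(\varepsilon)\le\Gamma_n$ and Theorem 4.1 applies. Otherwise use $\mathcal R_n\le n$. □

## 5. Lower bounds

A lower bound on the regret does not give one on $V_n$. Moreover, the hypercubes of Definition 2.1 need not contain best prediction functions for suitable noise distributions, as the usual application of Assouad's lemma requires. An estimator may beat all of $\mathcal G$ at inputs that it has already seen, and this gain may cancel its loss elsewhere. Controlling this gain is the main difficulty in the next result.

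**Theorem 5.1.** *Assume* (C), *and let $v\in(1/2,1]$. If $V_n=\tilde O(n^{-v})$, then $\mathfrak D(\varepsilon)=\tilde O(\varepsilon^{1-1/v})$.*

*Proof.* See Sections 8.4–8.6. □

The proof uses only priors that are products over the points of a hypercube. Thus, if such priors do not rule out a fast rate, that rate is achievable up to logarithms.

*Proof of Theorem 2.2.* Theorem 5.1 states that (i) implies (ii).

Assume (ii). Under (C) we may take $K\le C\varepsilon^{-2}$. Theorem 3.3 with $\varepsilon=(\log(1/\delta)/n)^v$ gives (iii), the claim being trivial when this number is not small. Theorem 4.1 with $\varepsilon=n^{-v}$ gives (iv).

Taking $\delta=1/n$ shows that (iii) implies (i).

Finally, assume (iv). Take $n=\lceil\varepsilon^{-1/v}\log^C(1/\varepsilon)\rceil$, with $C$ so large that $\mathcal R_n^{\rm fix}<c_0n\varepsilon$ for small $\varepsilon$. Theorem 4.1 then gives $c_0\mathfrak D(\varepsilon)\le\mathcal R_n^{\rm fix}$, which yields (ii). □

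The restriction to fast rates cannot be removed.

**Proposition 5.2.** *There are a loss satisfying* (C) *and a reference set for which $V_n=O(n^{-1/2})$, while $\mathfrak D(\varepsilon)\ge c\varepsilon^{-2}$ for small $\varepsilon$ and $\mathcal R_n^{\rm fix}\ge cn^{2/3}$.*

*Proof.* See Section 8.7. □

## 6. Examples

Losses are normalized as in (C), and $\asymp$ hides constants depending on the loss. We write $\gamma=|a-b|$ and consider pairs with $\gamma\ge\varepsilon$.

**6.1. Two outputs.** If $\mathcal Y=\{y_+,y_-\}$, a unique law $Q$ gives $a$ and $b$ the same risk. Let $r=D_Q(a)$. Section 8.4 shows that $\mathbb E_Q[\ell(a,Y)-\ell(b,Y)]^2\asymp\gamma^2$ and $r\le\gamma$. Together with Lemma 8.2(b), this gives
$$w_\varepsilon(a,b)\asymp\frac{\gamma^2}{r+\varepsilon}.\tag{6.1}$$

**6.2. $L_q$-regression.** Let $\mathcal A=\mathcal Y=[-B,B]$, and let $I$ be an interval in its interior. For $q>1$ the loss $|y-a|^q$ is exp-concave ([5], Section 10.6), which bounds $w_\varepsilon$ by a constant. Laws on $\{-B,B\}$ then show that $w_\varepsilon\asymp1\wedge\gamma^2/\varepsilon$. If the hypercubes with gaps $\gamma$ have dimension growing like $\gamma^{-p}$, with $p<2$, we recover the exponent $2/(2+p)$ for every $q>1$. For $q=1$, we have $w_\varepsilon\asymp\gamma^2/\varepsilon$, so no set containing two distinct functions has a fast rate.

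**6.3. Equal entropies, different rates.** Let $\ell(a,y)=a^4/4-ay$, with $\mathcal A=I=[-1,1]$ and $\mathcal Y=\{-2,2\}$. In (6.1) we have $r\asymp\gamma^2(a^2+b^2)$. For $0<p<2$, consider the following sets of functions on the positive integers:
$$\mathcal G_h=\{g:\ |g(j)-h|\le j^{-1/p}/4\text{ for all }j\}.$$
They are translates of one another, so they have the same covering numbers and fat-shattering dimensions. However,

- for $h=1/2$, $\mathfrak D(\varepsilon)\asymp\sup_\gamma\gamma^{2-p}/(\gamma^2+\varepsilon)\asymp\varepsilon^{-p/2}$;
- for $h=0$, $\mathfrak D(\varepsilon)\asymp\sup_\gamma\gamma^{2-p}/(\gamma^4+\varepsilon)\asymp\varepsilon^{-(2+p)/4}$.

By Theorem 2.2, the best achievable exponents are $2/(2+p)$ and $4/(6+p)$ respectively. The second is the exponent given by the uniform modulus of convexity in [18].

## 7. Summary of contributions and open problems

Under (C), one weighted dimension determines which fast rates are achievable for any reference set. These rates are the same in expectation, in deviation and on individual sequences with known inputs. The upper bounds need no convexity, and under (S) the sequential bounds are tight up to logarithms at all rates.

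Our results have limits. They lose logarithmic factors, and the estimator is not computationally efficient in general. Loss differences must be bounded, so the heavy-tailed setting of [5] is not covered. The i.i.d. converse is proved only for real-valued predictions. Finally, Proposition 5.2 shows that a characterization of slower i.i.d. rates will require a different quantity.

## 8. Proofs

### 8.1. Covers

Let $\mathcal E$ be a graph on a set $A_0$ with at most $K$ elements, where $K\ge2$. Let $F$ be a nonempty set of functions from $\mathcal X$ to $A_0$. A hypercube or tree is called *exact* if its pairs are edges of $\mathcal E$ and all its patterns are matched exactly by members of $F$. A subset of $A_0$ is *independent* if it contains no edge. An *expert* announces in each round an independent set, depending on the inputs seen so far.

**Lemma 8.1.**

*(a) If exact trees have depth at most $d$, there are at most $(nK+1)^d$ experts with the following property. For every $f\in F$ and all $x_1,\dots,x_n$, one of them announces a set containing $f(x_i)$ in every round $i$.*

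*(b) If exact hypercubes have dimension at most $d$, one can associate with any $x_1,\dots,x_n$ a family of at most $N$ maps $S$ from $\mathcal X$ to independent sets, where $\log N\le Cd\log^2(nK)$. For every $f\in F$, one of these maps satisfies $f(x_i)\in S(x_i)$ for all $i$.*

*(c) In (b), suppose that the inputs are i.i.d., and fix $f\in F$. With probability at least $1-\delta$, one of the maps satisfies $P(f(X)\notin S(X))\le2\log(N/\delta)/n$.*

*Proof.* (a) We follow [7]. For $F'\subset F$, let $\operatorname{dep}F'$ be the largest depth of an exact tree for $F'$, with $\operatorname{dep}\emptyset=-1$. Put $F'_{x,a}=\{f\in F':f(x)=a\}$. If $F'$ is nonempty, the set
$$S(F',x)=\{a:\operatorname{dep}F'_{x,a}=\operatorname{dep}F'\}$$
is independent, since an edge inside it would give $F'$ a deeper tree. Put $S(\emptyset,x)=\emptyset$.

An expert is indexed by a list of at most $d$ pairs $(i,a)$ with distinct rounds $i$. It starts with $F'=F$. In a listed round it announces $\{a\}$ and replaces $F'$ by $F'_{x_i,a}$. In any other round it announces $S(F',x_i)$. Given $f$, list $(i,f(x_i))$ whenever $f(x_i)\notin S(F',x_i)$. Each such round lowers the depth and keeps $f$ in $F'$, so there are at most $d$ of them.

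(b) Let $f$ label $(x,e)\in\mathcal X\times\mathcal E$ by $f(x)$ when $f(x)$ is an endpoint of $e$, and leave it undefined otherwise. This defines a partial binary concept class. Two elements with the same $x$ cannot be shattered, so its VC dimension is at most $d$.

We use the one-inclusion theorem of [12], extended to partial classes in [2]. It provides a predictor whose expected error, after $m$ i.i.d. examples from a finitely supported realizable distribution, is at most $d/(m+1)$.

Fix $f$, and consider the at most $nK$ labeled elements $(x_i,e)$ with $f(x_i)\in e$. For every distribution on them, some $3d$ of these examples give a predictor with error at most $1/3$. By the minimax theorem, some mixture of such predictors errs with probability at most $1/3$ on each element. By Hoeffding's inequality, a majority vote of $O(\log(nK))$ of them is correct on all elements.

Given a vote, let $S(x)$ consist of the $a$ that it selects at $(x,e)$ for every edge $e$ containing $a$. This set is independent, and $f(x_i)\in S(x_i)$ for the vote just constructed. A vote is described by at most $J$ triples $(i,a,b)$, where $J\le Cd\log(nK)$. We may therefore take $N=(nK^2+1)^J$.

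(c) This is the compression argument of [17]. If $J>n/2$, the bound exceeds $1$. Otherwise, fix one description and condition on the inputs it uses. If its map has error greater than $\tau$, it covers $f$ at all the other inputs with probability at most $e^{-\tau n/2}$. Take a union bound over descriptions. □

### 8.2. Proof of Theorem 3.3 and of the upper bounds in Theorem 4.1

We may assume that the relevant dimension is finite. Round the values of the functions in $\mathcal G$ to an $\varepsilon^2$-net $A_0\subset I$, and call the resulting class $F$. Put $\lambda_k=2^{-k}W$, so that $\lambda_L<\varepsilon\le\lambda_{L-1}$.

For $1\le k\le L$, let $\mathcal E_k$ join $a$ and $b$ when $\|a-b\|\ge\varepsilon$ and $w_\varepsilon(a,b)>\lambda_k$. Exact hypercubes for $\mathcal E_k$ have dimension at most $\mathfrak D(\varepsilon)/\lambda_k$, and exact trees have depth at most $\mathfrak T(\varepsilon)/\lambda_k$. For $k<L$, all pairs in an independent set have weight at most $\lambda_k$. For $k=L$, all pairs in an independent set are at distance less than $\varepsilon$.

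Let $E_k$ be the family that Lemma 8.1 provides for $\mathcal E_k$. Build the tree whose nodes of depth $k$ are the elements of $E_1\times\dots\times E_k$. At input $x$, attach a set of predictions to each node:

- The root receives $\{f(x):f\in F\}$. All pairs in this set have weight at most $\lambda_0=W$.
- A child receives the intersection of its parent's set with the set announced by its last coordinate. If this is empty, it receives one fixed element of its parent's set instead.

A leaf recommends one fixed element of its set. Condition (3.2) holds, with $N_{k-1}=|E_k|$.

Fix $f\in F$ and a leaf. Suppose that its first $k-1$ coordinates announce sets containing $f(x)$. Then $f(x)$ belongs to the set of its ancestor of depth $k-1$, so the leaf's recommendation is within $\lambda_{k-1}$ of $f(x)$. If all $L$ coordinates announce such sets, the recommendation is within $\varepsilon$ of $f(x)$.

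For $\mathcal R_n$, use Lemma 8.1(a). For $\mathcal R_n^{\rm fix}$, use Lemma 8.1(b) on the known set of inputs. For each $g\in\mathcal G$, some leaf stays within $\varepsilon+\varepsilon^2$ of $g$ throughout. Each term $\lambda_{k-1}\log|E_k|$ is at most $C\mathfrak T(\varepsilon)\log(nK)$ in the first case, and at most $C\mathfrak D(\varepsilon)\log^2(nK)$ in the second. Theorem 3.2(a) gives both upper bounds.

For Theorem 3.3, build the $E_k$ by Lemma 8.1(b) from the first $\lfloor n/2\rfloor$ inputs, and run the algorithm on the remaining data. Fix $g\in\mathcal G$ with $R(g)\le\inf_{\mathcal G}R+\varepsilon$. Apply Lemma 8.1(c) to the rounding of $g$ at each level, with confidence parameter $\delta/(2L)$. With probability at least $1-\delta/2$, some leaf has risk at most
$$R(g)+\varepsilon^2+\varepsilon+\frac Cn\sum_{k=1}^L\lambda_{k-1}\Big[\frac{\mathfrak D(\varepsilon)}{\lambda_k}\log^2(nK)+\log\frac{2L}\delta\Big].$$
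Conditionally on the first part of the sample, apply Theorem 3.2(b) to this leaf with confidence parameter $\delta/2$. Since $\sum_k\lambda_k\le2W$, the result follows. □

### 8.3. Proof of the lower bounds in Theorem 4.1

Put $c_1=\min(\kappa'/64,1/512)$. We claim that if $w_\varepsilon(a,b)\ge\lambda\ge\varepsilon$, there are $Q$ and $1\le m\le\lambda/\varepsilon$ such that, for independent outputs with law $Q$,
$$mH(Q)-\mathbb E\Big[\sum_{i\le m}\ell(a,Y_i)\wedge\sum_{i\le m}\ell(b,Y_i)\Big]\ge c_1\lambda .$$
If $\|a-b\|\ge\lambda/64$, this follows from (S) with $m=1$.

Otherwise, take $Q$ for which the ratio in (2.1) is at least $3\lambda/4$. Put $\xi=\ell(b,\cdot)-\ell(a,\cdot)$, $D=D_Q(a)+D_Q(b)$ and $\sigma^2=\operatorname{Var}_Q\xi$. Since $(\mathbb E_Q\xi)^2\le\|a-b\|D$, we have $\sigma^2\ge\lambda(D+\varepsilon)/2$. Set $m=\lfloor(\lambda/(16\sigma))^2\rfloor$ and $\tau=\sigma\sqrt m$. Then $16\le m\le\lambda/\varepsilon$ and $\lambda/32\le\tau\le\lambda/16$.

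The centered sum $T=\sum_i(\xi(Y_i)-\mathbb E_Q\xi)$ has terms bounded by $\tau$. Hence $\mathbb ET^4\le4\tau^4$, and Hölder's inequality gives $\mathbb E|T|\ge\tau/2$. Adding a constant to a centered variable reduces its absolute mean by a factor of at most $2$. The left side of the claim therefore equals
$$\tfrac12\mathbb E\Big|\sum_i\xi(Y_i)\Big|-\tfrac m2D\ \ge\ \frac\tau8-\frac{\tau^2}\lambda\ \ge\ \frac\lambda{512}.$$

Now take an $\varepsilon$-tree of depth $d$ with smallest pair weight $\lambda_*$, and put $\lambda=\lambda_*\wedge n\varepsilon$. At each node, repeat its input $m$ times with outputs drawn as in the claim. Then follow the edge whose prediction did better. Stop after $d\wedge\lfloor n\varepsilon/\lambda\rfloor$ nodes, which takes at most $n$ rounds.

In each round the learner's expected loss is at least $H(Q)$. Some $g\in\mathcal G$ follows the chosen path, at an additional cost of at most $m\varepsilon^2\le\lambda\varepsilon$ per node. For $\varepsilon\le c_1/2$, the expected regret is thus at least $\frac{c_1}4(d\lambda_*\wedge n\varepsilon)$. For a hypercube, the same procedure uses at most $n$ predetermined inputs. □

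### 8.4. Pairs of predictions under (C)

In Sections 8.4–8.6, constants may depend on $\kappa$. Fix $a<b$ in $I$, and put $\gamma=b-a$ and $\xi=\ell(b,\cdot)-\ell(a,\cdot)$, so that $|\xi|\le\gamma$. Call $Q$ *balanced* if $\mathbb E_Q\xi=0$. For such a law, put
$$\sigma^2=\mathbb E_Q\xi^2,\qquad r=D_Q(a)=D_Q(b),\qquad Q_\theta=(1+\theta\xi)Q .$$
By convexity, $\ell(\cdot,Q)$ attains its minimum in $[a,b]$. In particular $r\le\gamma$.

Let $Q^0$ be the balanced law on $\{y_+,y_-\}$. Both $-\xi(y_+)$ and $\xi(y_-)$ lie in $[\kappa\gamma,\gamma]$. So both masses of $Q^0$ are at least $\kappa/2$, and its value of $\sigma^2$ is $|\xi(y_+)\xi(y_-)|\ge\kappa^2\gamma^2$. For $a'\in[a,b]$, Assumption (C) gives $\ell(a',y_+)-\ell(b,y_+)\ge\kappa(b-a')$ and $\ell(a',y_-)-\ell(a,y_-)\ge\kappa(a'-a)$. Hence
$$H(Q^0)-\mathbb E_{Q^0}[\ell(a,Y)\wedge\ell(b,Y)]=Q^0(y_+)|\xi(y_+)|-r\ge\kappa^2\gamma/2.\tag{8.1}$$

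**Lemma 8.2.**

*(a) Let $Q$ be balanced. If $|\theta\xi|\le1/2$ on its support and $|\theta|\sigma^2\le r/2$, then $D_{Q_\theta}(a)\le2r$.*

*(b) If the ratio in (2.1) is at least $\lambda\ge8\gamma$ for some law, then some balanced law satisfies $\sigma^2\ge\lambda(r+\varepsilon)/3$.*

*Proof.* For $a+h\gamma\in\mathcal A$, put $\chi_h(y)=\ell(a,y)+h\xi(y)-\ell(a+h\gamma,y)$. This is concave in $h$ and vanishes at $0$ and $1$. It is therefore nonnegative on $[0,1]$ and nonpositive elsewhere. For balanced $Q$, we have $r=\max_{h\in[0,1]}\mathbb E_Q\chi_h$.

(a) We have $\ell(a,Q_\theta)-\ell(a+h\gamma,Q_\theta)=\mathbb E_{Q_\theta}\chi_h-h\theta\sigma^2$. For $h\in[0,1]$, this is at most $3r/2+r/2$. If $h$ is at distance $h'>0$ from $[0,1]$, concavity gives $\mathbb E_Q\chi_h\le-rh'$. The expression is then at most $-rh'/2+(1+h')r/2=r/2$.

(b) Let $Q$ be the given law, and put $D=D_Q(a)+D_Q(b)$ and $\mu=\mathbb E_Q\xi$. Since $|\mu|\le\gamma\wedge D$, we have $\operatorname{Var}_Q\xi\ge\lambda(D+\varepsilon)/2$. The density $1-\mu(\xi-\mu)/\operatorname{Var}_Q\xi$ therefore lies in $[1/2,3/2]$, and it turns $Q$ into a balanced law. For this law,
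$$\sigma^2\ge\tfrac12\mathbb E_Q\xi^2\ge\tfrac\lambda2(D+\varepsilon),\qquad r\le\tfrac32\max_{h\in[0,1]}\mathbb E_Q\chi_h\le\tfrac32D.\qquad□$$

### 8.5. Three lower bounds

Let $0<\eta\le1/4$. Suppose that at distinct inputs $x_j$ we have pairs $a_j<b_j$ in $I$, and that $\mathcal G$ matches every pattern of these pairs within $\eta$. We index the notation of Section 8.4 by $j$, and put $\omega=8\log(6/\eta)$.

**Lemma 8.3.** *Let $m\ge1$ be an integer.*

*(a) For any one of the pairs and any balanced law, $V_m\ge\sigma^2/(24\sqrt m)-r-\eta$.*

*(b) Suppose that $d$ pairs have balanced laws with $\rho\le r_j\le2\rho$, $\sigma_j^2\ge24\omega\gamma_jr_j$ and $\sigma_j^2\ge\Sigma$, where $\rho,\Sigma>0$. If $m\le cd\Sigma/(\omega\rho)^2$, then $V_m\ge2\rho-2\eta$.*

*(c) Suppose that $d+1$ pairs have $\gamma_j\ge\gamma_*$, and that their laws $Q_j^0$ satisfy $r_j\ge\gamma_j/M$, where $M\ge1$. If $m\le cd$, then $V_m\ge c\gamma_*/M-\eta$.*

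*Proof.* For (a) and (b), let $X$ be uniform on the $d$ inputs, with $d=1$ in (a). Draw independent uniform signs $s_j$, and give $Y$ the law $(Q_j)_{s_jt_j}$ at $x_j$, with $t_j>0$ chosen below. Compare the estimator with a function matching $a_j$ when $s_j=1$ and $b_j$ when $s_j=-1$.

On average, this pattern improves on $a_j$ by $t_j\sigma_j^2/2$ at $x_j$. If $\bar s_j$ is the posterior mean of $s_j$, the predictive law at $x_j$ is $(Q_j)_{t_j\bar s_j}$. Therefore
$$V_m\ge\frac1d\sum_j\Big[\frac{t_j\sigma_j^2}2-\mathbb E\,D_{(Q_j)_{t_j\bar s_j}}(a_j)\Big]-\eta.\tag{8.2}$$
We drop the index $j$ in the next two parts.

(a) As the loss lies in $[0,1]$, we have $D_{Q_\theta}(a)\le r+|\theta|\sigma$. The quantity $\mathbb E|\bar s|$ is the total variation distance between $Q_t^{\otimes m}$ and $Q_{-t}^{\otimes m}$. Since $\sum_y(\sqrt{Q_t(y)}-\sqrt{Q_{-t}(y)})^2\le2t^2\sigma^2$, it is at most $\sqrt{2m}\,t\sigma$. Take $t=1/(6\sqrt m)$ in (8.2).

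(b) Take $t=8r/\sigma^2$, so that $t\gamma\le1/(3\omega)$. We have $\bar s=\tanh(Z/2)$, where $Z$ is a sum of $m$ independent copies, given the signs, of
$$z=\mathbf 1_{X=x_j}\log\frac{1+t\xi(Y)}{1-t\xi(Y)}.$$
Here $|z|\le3t|\xi|\le1/\omega$ and $\mathbb Ez^2\le14t^2\sigma^2/d$. Bounding the Kullback–Leibler divergence by the $\chi^2$ divergence gives $|\mathbb Ez|\le8t^2\sigma^2/d$. Hence
$$\mathbb Ee^{\pm\omega Z}\le\exp(22m\omega^2t^2\sigma^2/d)\le e,$$
because $t^2\sigma^2\le256\rho^2/\Sigma$ and $c$ is small. It follows that $\mathbb P(|Z|>1/8)\le2e^{1-\omega/8}\le\eta$.

When $|Z|\le1/8$, we have $|t\bar s|\sigma^2\le r/2$, so Lemma 8.2(a) applies. Otherwise we bound $D$ by $1$. Each bracket in (8.2) is thus at least $4r-2r-\eta$, which proves (b).

(c) Here one observation could be enough for the estimator to beat $\mathcal G$ by a large amount. We prevent this by hiding the informative inputs among heavier noisy ones. Put
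$$\zeta=\frac{\kappa^2}{24},\qquad N=\frac{8eM}{\zeta\kappa^2},\qquad\pi=\frac\zeta N,\qquad\mu=\frac1{2Nd},$$
and let $m\le\zeta d$. Independently for $j=1,\dots,d$, choose the state of $x_j$ as follows.

- With probability $\pi$, it is *noisy*. It has mass $N\mu$ and output law $Q_j^0$, and the comparison function matches $a_j$.
- With probability $1-\pi$, it is *noiseless*. It has mass $\mu$ and a constant output, drawn once from $Q_j^0$. The comparison function matches $b_j$ if this output is $y_+$, and $a_j$ otherwise.

The last input $x_0$ receives the remaining mass, which is at least $1/2$. There the comparison function matches $a_0$, and we use a law on $\{y_+,y_-\}$ for which $a_0$ is optimal. Such a law exists because $\ell(\cdot,y_+)$ and $\ell(\cdot,y_-)$ have subgradients of opposite signs at $a_0$. The estimator gains nothing over $a_0$ at $x_0$.

Fix $j\ge1$, and condition on the sample and on the states of the other inputs. Let $\bar Q$ be the predictive law at $x_j$, each state being weighted by its posterior probability times its mass. The estimator's contribution to the expected risk at $x_j$ improves on that of $a_j$ by at most $\mathbb E[\operatorname{mass}(x_j)D_{\bar Q}(a_j)]$.

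If $x_j$ has not been observed, the two noiseless states have the same likelihood, so $\bar Q=Q_j^0$.

Suppose that $x_j$ has been observed $k\ge1$ times. Making $x_j$ noiseless rather than noisy multiplies the likelihood of the observations at $x_0$ by at most $(1+2N\mu)^m\le e$. The ratio of the total weight of the noiseless states to that of the noisy state is therefore at most
$$\frac e{\pi N}\Big(\frac2{\kappa N}\Big)^k\le\frac\kappa{4M}.$$
So $\bar Q$ is within $\kappa/(4M)$ of $Q_j^0$ in total variation. Both laws are supported by $\{y_+,y_-\}$, hence $\bar Q=(Q_j^0)_\theta$ for some $\theta$. We have $|\theta\xi_j|\le1/2$ on this support, and $|\theta|\sigma_j^2=|\mathbb E_{\bar Q}\xi_j|\le\gamma_j/(2M)\le r_j/2$. Lemma 8.2(a) gives $D_{\bar Q}(a_j)\le2r_j$.

A noiseless input is observed with probability at most $m\mu\le\zeta$, and the noisy state has expected mass $\pi N\mu=\zeta\mu$. Thus the estimator's improvement over $a_j$ is at most $\mu r_j(1-\pi+3\zeta)$. The comparison pattern improves on $a_j$ by $\mu(1-\pi)Q_j^0(y_+)|\xi_j(y_+)|$. By (8.1), the difference is at least
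$$\mu\gamma_j(\kappa^2/4-3\zeta)=\mu\gamma_j\kappa^2/8.$$
Summing over $j$ gives $V_m\ge\kappa^2\gamma_*/(16N)-\eta$. □

### 8.6. Proof of Theorem 5.1

Throughout, $\varepsilon$ is sufficiently small, and constants may depend on the loss, on $v$ and on the constants in the hypothesis. Fix $v'\in(1/2,v)$, and put
$$\alpha=\frac4{v'-1/2},\qquad\eta=\varepsilon^{6+\alpha/2},\qquad\omega=8\log(6/\eta),\qquad M=24\omega .$$
Consider an $\varepsilon$-hypercube of dimension $d\le\varepsilon^{-3}$ with smallest pair weight $\lambda\ge\varepsilon$. We prove that
$$d\lambda=\tilde O(\varepsilon^{1-1/v}).\tag{8.3}$$
This implies $d=\tilde O(\varepsilon^{-2})$. Hence no $\varepsilon$-hypercube has dimension $\lfloor\varepsilon^{-3}\rfloor$ or more, and the theorem follows.

*Step 1: improving the accuracy.* Choose a function of $\mathcal G$ for each of the $2^d$ patterns, and round its values to an $\eta$-net of $I$ of size $O(1/\eta)$. Two of these functions differ at some $x_j$, where their values are within $2\varepsilon^2$ of the two ends of the $j$th pair.

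Such a perturbation changes the distance, the square root of the numerator in (2.1), and the denominator by at most $4\varepsilon^2$. For the laws that matter in (2.1), all three quantities are at least of order $\varepsilon$. So the two values satisfy
$$\|a-b\|\ge\varepsilon/2,\qquad w_\varepsilon(a,b)\ge\lambda/2.\tag{8.4}$$
Apply Lemma 8.1(b) to the rounded functions on $\{x_1,\dots,x_d\}$, with the graph defined by (8.4). Each of its maps covers at most one of the $2^d$ functions. Consequently, there is a hypercube of dimension at least $cd/\log^2(1/\varepsilon)$ whose pairs satisfy (8.4) and whose patterns are matched by $\mathcal G$ within $\eta$.

*Step 2: two types of pairs.* We claim that each of its pairs is of one of the following types.

- **Type I.** Some balanced law satisfies $\sigma^2\ge M\gamma r$ and $\sigma^2\ge c\lambda(r+\varepsilon)/M$.
- **Type II.** We have $\lambda<32M\gamma$, and the law $Q^0$ satisfies $r\ge\kappa^2\gamma/M$.

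If $\lambda\ge32M\gamma$, the ratio in (2.1) is at least $\lambda/4$ for some law. Lemma 8.2(b) gives a balanced law with $\sigma^2\ge\lambda(r+\varepsilon)/12$, so the pair is of type I.

Otherwise, consider $Q^0$. Since $r\le\gamma$ and $\varepsilon\le2\gamma$, it satisfies $\sigma^2\ge\kappa^2\gamma^2\ge c\lambda(r+\varepsilon)/M$. The pair is of type I if $\sigma^2\ge M\gamma r$, and of type II if not.

For a pair of type I, we have $\sigma^2\ge c\varepsilon^2/M\ge48\varepsilon^4$. With $m=\lceil\varepsilon^{-\alpha}\rceil$, the hypothesis gives $V_m\le m^{-v'}\le\varepsilon^4m^{-1/2}$. Lemma 8.3(a) then gives $r+\eta\ge\varepsilon^4m^{-1/2}$, and therefore $r\ge2\eta$.

*Step 3: conclusion.* Sort the pairs of type I by dyadic ranges of $r\in[2\eta,1]$, and those of type II by dyadic ranges of $\gamma\ge\varepsilon/2$. There are $O(\log(1/\varepsilon))$ groups, so one of them contains $d'\ge cd/\log^3(1/\varepsilon)$ pairs.

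Suppose that this group is of type I, with $r_j\in[\rho,2\rho]$ and $\rho\ge2\eta$. Apply Lemma 8.3(b) with $\Sigma=c\lambda(\rho+\varepsilon)/M$. It gives $V_m\ge\rho$ for all $1\le m\le cd'\Sigma/(\omega\rho)^2$. The hypothesis forces $d'\Sigma/\rho^2=\tilde O(\rho^{-1/v})$. Since $0<2-1/v\le1$,
$$d\lambda=\tilde O\Big(\frac{\rho^{2-1/v}}{\rho+\varepsilon}\Big)=\tilde O(\varepsilon^{1-1/v}).$$

Suppose instead that it is of type II, with $\gamma_j\in[\gamma_*,2\gamma_*]$ and $\gamma_*\ge\varepsilon/2$. Lemma 8.3(c) gives $V_m\ge c\gamma_*/M$ for all $1\le m\le c(d'-1)$. The hypothesis forces $d'=\tilde O(\gamma_*^{-1/v})$. Since $\lambda\le64M\gamma_*$, we get $d\lambda=\tilde O(\gamma_*^{1-1/v})=\tilde O(\varepsilon^{1-1/v})$. This proves (8.3). □

### 8.7. Proof of Proposition 5.2

Let $\ell(a,y)=(1-ay)/2$, with $\mathcal A=I=[-1,1]$ and $\mathcal Y=\{-1,1\}$. On the positive integers, let $\mathcal G$ consist of all $g$ with $|g(j)|\le\gamma_j\triangleq c_2j^{-1/3}$, for a small constant $c_2$. The pairs $\{-\varepsilon,\varepsilon\}$ at the inputs $j\le(c_2/\varepsilon)^3$ give $\mathfrak D(\varepsilon)\ge c\varepsilon^{-2}$. Theorem 4.1 with $\varepsilon$ of order $n^{-1/3}$ gives the regret bound.

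Let $\hat g(j)$ be the sign of the sum of the outputs observed at $j$, with value $0$ if this sum is zero. Put $\mu_j=P(X=j)$, $\beta_j=\mathbb E[Y|X=j]$ and $\phi_j=n\mu_j\wedge\sqrt{n\mu_j}$.

The sign of a sum of $k\ge1$ independent signs with mean $\beta\ge0$ has expectation at least $c(1\wedge\beta\sqrt k)$, by the standard binomial estimate. The input $j$ is observed at least $n\mu_j/2$ times with probability at least $c$ if $n\mu_j\ge1$. Otherwise it is observed at least once with probability at least $n\mu_j/2$. Hence
$$\beta_j\,\mathbb E\hat g(j)\ge c|\beta_j|(1\wedge|\beta_j|\phi_j).$$
For $c_2\le c$, the contribution of $j$ to the expected excess risk is therefore
$$\tfrac12\mu_j\big(\gamma_j|\beta_j|-\beta_j\,\mathbb E\hat g(j)\big)\le\mu_j\gamma_j\wedge C\gamma_j^2\Big(\frac1n+\sqrt{\frac{\mu_j}n}\Big).$$
Use the first bound for $j>n^{3/2}$ and the second for the other $j$. Since $\sum_j\gamma_j^4<\infty$, the Cauchy–Schwarz inequality shows that the total is $O(n^{-1/2})$. □
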